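# Secure HARQ Protocols for Arbitrary Secrecy Sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study incremental-redundancy HARQ over block-fading wiretap channels. The coding theorem of Le Treust, Szczecinski and Labeau protects the message when the partial sums of the eavesdropper's mutual informations stay below given thresholds. For two transmissions over Gaussian fading, we remove this restriction. Given arbitrary sets of decoder and eavesdropper states, one semantically secure code comes within $\log_2 3$ bits of the pairwise upper bound. For any number $L$ of transmissions, $K$ arbitrarily constrained pairs cost at most $K\log_2 3$ bits, and this constant is optimal when $L=2K+1$. Pairs cannot be replaced by triples: with three coupled transmissions, the capacity can be an arbitrarily small fraction of the pairwise bound.

## I. Introduction

A secure hybrid automatic repeat request (HARQ) code is fixed before the fading is known. Its performance depends on its rate, on the set of channel states in which the message is decoded, and on the set of states in which it remains secret. We ask which such triples are possible.

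### A. State of art

**Secrecy and HARQ.** Tang et al. [2] spread one Wyner codeword over all transmissions, using a single dummy-message. Tomasin and Laurenti [3] use independent dummy-messages. Le Treust, Szczecinski and Labeau [1] add a dummy-message at each transmission and keep the earlier ones. Their Theorem 1 gives weak secrecy under one linear constraint per transmission. In all three works the secrecy set is a polytope of a prescribed form, and the coding theorem has no converse.

**Compound wiretap channels.** A secure HARQ code is a code for a parallel compound wiretap channel. Liang et al. [4] give a general lower bound in terms of an auxiliary variable, and the upper bound given by the worst pair of states. Strong secrecy is treated in [5]. For parallel Gaussian channels, the capacity is known with one eavesdropper [6], with one legitimate receiver [7], and under degradedness conditions between the two groups [4], [8]. We know of no constant-gap result when both sets of states are arbitrary.

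**Secret sharing.** Secret sharing is a special compound wiretap problem [9]. Its lower bounds on share sizes [10] limit what can hold for many transmissions.

### B. Contributions and organization

- Theorem 1 extends the coding theorem of [1] to layers that depend on arbitrary subsets of the dummy-messages, with semantic security. Its ingredients are standard.
- Theorem 2 is the main result. For two Gaussian transmissions, it determines the capacity of every pair of state sets within $\log_2 3$ bits. It also covers any number of transmissions, grouped into arbitrary pairs and into groups constrained as in [1].
- Theorem 3 shows that the loss of $\log_2 3$ bits per pair is optimal.
- Theorem 4 shows that the pairwise bound is within a constant of capacity for all state sets only if $L\le2$.

Sec. II presents the protocol, Sec. III the Gaussian results, and Sec. IV the throughput and an example. Sec. V lists what remains open. Proofs are in the appendices. From here on, rates are in nats.

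## II. Secure HARQ Protocol

There are at most $L$ transmissions of $n$ symbols. Block $X_j^n$ reaches a receiver through a memoryless channel with state $c_j$, known to that receiver but not to the encoder. We write $Y_c$ for the output in state $c=(c_1,\dots,c_L)$. The null state $0$ has an output independent of the input and represents a block that is not sent. We use $b$ for the decoder's state and $a$ for the eavesdropper's.

A block is sent only after a run of Nacks, so the encoder may draw all $L$ blocks in advance.

**Definition 1.** A HARQ-code of rate $R$ consists of a stochastic encoder from $\lceil e^{nR}\rceil$ messages to $(X_1^n,\dots,X_L^n)$ and a decoder for each state in a set $\mathcal D$. The receiver sends Ack as soon as
$$b^{[l]}=(b_1,\dots,b_l,0,\dots,0)\in\mathcal D .$$

The feedback depends only on the state, so it reveals nothing about the message $M$.

**Definition 2.** A rate is achievable for nonempty sets $(\mathcal D,\mathcal E)$ if there are codes whose error probability for uniform $M$ tends to zero uniformly on $\mathcal D$, and for which
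$$\sup_{a\in\mathcal E}\ \max_{P_M}\ I(M;Y_a)\longrightarrow0 .$$
The supremum of achievable rates is $C(\mathcal D,\mathcal E)$.

This secrecy criterion is semantic security. All our upper bounds also hold under the weak criterion of [1], namely $\frac1nI(M;Y_a)\to0$ for uniform $M$.

Take independent *layers* $T_1,\dots,T_m$ and a conditional law of $(X_1,\dots,X_L)$ given $T=(T_1,\dots,T_m)$. Take dummy-messages of rates $R_1,R_2,\dots$, and let layer $i$ depend on those indexed by a finite set $\mathcal N_i$. For $S\subseteq\{1,\dots,m\}$, put
$$\rho(S)=\sum_{l\in\bigcup_{i\in S}\mathcal N_i}R_l,\qquad \Phi(c)=\max_S\big[I(T_S;Y_c)-\rho(S)\big].$$

**Theorem 1 (Layered dummy-messages).** For finite alphabets and finite state sets,
$$C(\mathcal D,\mathcal E)\ \ge\ \min_{b\in\mathcal D}\Phi(b)-\max_{a\in\mathcal E}\Phi(a),$$
and the leakage decays exponentially in $n$.

The proof is in Appendix A. The choice $T_j=X_j$, $\mathcal N_j=\{1,\dots,j\}$ gives
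$$\Phi(c)=\max_{0\le l\le L}\sum_{j\le l}\big(I(X_j;Y_{c_j})-R_j\big).\tag{1}$$
The conditions of [1, Theorem 1] imply $\Phi(b)\ge R+\varepsilon$ and $\Phi(a)\le\varepsilon$. Every rate below $R$ is therefore achievable on those states with semantic security.

## III. Block-Fading Gaussian Wiretap Channels

### A. Channel model

In block $j$, a receiver observes $\sqrt{s_j}\,X_j+Z_j$, where $Z_j\sim\mathcal{CN}(0,1)$ and $\mathbb E\|X_j^n\|^2\le n$. We identify the state with the capacity $c_j=\ln(1+s_j)$, so that $\mathcal D,\mathcal E\subseteq[0,\infty)^L$. Vectors are compared coordinatewise, and $|c|=\sum_jc_j$. The *pairwise bound* is
$$d(b,\mathcal E)=\inf_{a\in\mathcal E}\sum_j(b_j-a_j)^+,\qquad d(\mathcal D,\mathcal E)=\inf_{b\in\mathcal D}d(b,\mathcal E).$$

A *prefix set* on an ordered group of transmissions is defined by $\sum_{j\le l}a_j\le\sum_{j\le l}R_j$ for every $l$, with given $R_j\ge0$. These are the secrecy sets of [1].

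### B. Arbitrary secrecy sets

**Theorem 2 (Compound wiretap channel).** Partition the $L$ transmissions into groups $G$, and let $\mathcal E=\prod_G\mathcal E_G$. Suppose that $K$ groups are pairs, with arbitrary nonempty sets $\mathcal E_G\subseteq[0,\infty)^2$, and that the other groups carry prefix sets. Then, for every nonempty $\mathcal D$,
$$d(\mathcal D,\mathcal E)-K\ln3\ \le\ C(\mathcal D,\mathcal E)\ \le\ d(\mathcal D,\mathcal E),\tag{2}$$
and the lower bound is achieved with exponentially small leakage. In particular, for $L=2$ and all nonempty $\mathcal D$ and $\mathcal E$,
$$0\le d(\mathcal D,\mathcal E)-C(\mathcal D,\mathcal E)\le\ln 3 .$$

The sets may be infinite, unbounded and nonconvex. The gap depends neither on the signal-to-noise ratios nor on the number of states. The case $K=0$ contains the Gaussian form of [1, Theorem 1], now with a converse.

The upper bound is the known one [4]. The lower bound is proved in Appendix B, by the following construction. We read the boundary of $\mathcal E_G$ as a word of parentheses, which matches each signal level of one block with a level of the other. Matched levels carry the same dummy codeword. The matching has a tree structure, and the two copies are sent coherently along each heavy path of the tree. Coherence keeps the decoder's loss below $\ln3$, while independent phases between paths preserve secrecy.

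### C. Limits of the pairwise bound

**Theorem 3 (Optimality of the constant).** Let $K\ge1$, $L=2K+1$ and $\Gamma<K\ln3$. There are finite sets $\mathcal D$ and $\mathcal E=\mathcal E_0^K\times\{0\}$, with $\mathcal E_0\subset[0,\infty)^2$, such that
$$C(\mathcal D,\mathcal E)<d(\mathcal D,\mathcal E)-\Gamma .$$

Since $\{0\}$ is a prefix set, the constant in (2) cannot be reduced. The proof, in Appendix C, also applies to the information accumulated after two transmissions. For $\Gamma<\ln 3$, some $\mathcal E_0$ admits no secure codes with $\frac1nI(M;Y_b)\ge d(b,\mathcal E_0)-\Gamma$ for all $b$.

**Theorem 4 (Three coupled transmissions).** Let $L\ge3$, $\Delta>0$ and $k\ge1$ an integer. There are finite sets with
$$d(\mathcal D,\mathcal E)=\Delta,\qquad C(\mathcal D,\mathcal E)\le\frac{2\Delta}{k+2}.$$

Thus no bound $C\ge\theta d-\Gamma$ with constants $\theta>0$ and $\Gamma$ holds for all sets when $L\ge3$. The proof is in Appendix D.

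## IV. Secrecy Throughput, Connection and Secrecy Outages

### A. Definitions

Let $(b,a)$ have any joint law. Let $\tau$ be the first $l$ with $b^{[l]}\in\mathcal D$, or $L$ if there is none. The outage probabilities are
$$P_{\rm co}=\mathbb P(b^{[\tau]}\notin\mathcal D),\qquad P_{\rm so}=\mathbb P(a^{[\tau]}\notin\mathcal E).$$
The best throughput over all codes is
$$\eta^\star=\sup\ C(\mathcal D,\mathcal E)\,\frac{1-P_{\rm co}}{\mathbb E[\tau]},$$
where the supremum is over Borel sets with $P_{\rm co}\le\xi_{\rm c}$ and $P_{\rm so}\le\xi_{\rm s}$. Define $\bar\eta$ in the same way with $d$ in place of $C$. This second problem involves only sets, not codes.

Since $(1-P_{\rm co})/\mathbb E[\tau]\le1$, Theorem 2 gives, for $L=2$, every fading law and all feasible outage constraints,
$$\bar\eta-\ln3\le\eta^\star\le\bar\eta .$$

### B. Example: discrete channel states

Take $L=2$ and
$$\mathcal D=\Delta\{(1,2),(3,1)\},\qquad\mathcal E=\Delta\{(0,4),(2,1),(4,0)\}.\tag{3}$$
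Here $d(\mathcal D,\mathcal E)=\Delta$.

The secrecy regions of [1]–[3] are convex and closed downwards. Any such region containing $\mathcal E$ also contains $\mathcal D$, so it allows only rate zero. Replacing $\mathcal D$ by its coordinatewise minimum in order to use [7] also gives zero. So does replacing $\mathcal E$ by its maximum in order to use [6]. Theorem 2 gives $\Delta-\ln3$.

The same example shows that some gap is necessary for $L=2$.

**Proposition 5.** For the sets (3),
$$C(\mathcal D,\mathcal E)\le\frac{e^{\Delta}+2}{e^{\Delta}+1+e^{-\Delta}+e^{-2\Delta}}\,\Delta .$$
The fraction tends to $3/4$ as $\Delta\to0$.

## V. Conclusion

The pairwise bound describes secure Gaussian HARQ within a constant, for all state sets, exactly when $L\le2$. Each arbitrarily constrained pair of transmissions costs $\ln3$ in the worst case.

We have not found the exact capacity of general sets. For exactly two transmissions at a fixed rate, we show only that the worst gap lies in $(0,\ln3]$, since Theorem 3 uses an additional transmission. For arbitrary sets with $L\ge3$, a different upper bound is needed.

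## Appendix A: Proof of Theorem 1

The first lemma is the compound wiretap bound of [4], [5], proved with Hayashi's resolvability estimate [11]. The second is a multiple-access resolvability computation in the manner of [12].

**Lemma 1 (Outer code).** Let $\mathcal D,\mathcal E$ be finite, and let $V$ be jointly distributed with inputs $X^N=(X_1^N,\dots,X_L^N)$. Assume either finite alphabets, or the Gaussian channel with i.i.d. $\mathcal{CN}(0,1)$ inputs. Every positive rate
$$R<\frac1N\Big[\min_{b\in\mathcal D}I(V;Y_b^N)-\max_{a\in\mathcal E}I(V;Y_a^N)\Big]$$
is achievable with exponentially small leakage, allowing power $1+o(1)$ per block in the Gaussian case.

*Proof.* Choose $R_0$ with $\max_aI(V;Y_a^N)<R_0<\min_bI(V;Y_b^N)-NR$, and put $n'=\lfloor n/N\rfloor$. For each of $2\lceil e^{nR}\rceil$ messages, draw $\lceil e^{n'R_0}\rceil$ i.i.d. words $V^{n'}$. The encoder selects one word of the message uniformly and passes it through $P_{X^N|V}$. By the channel coding theorem, the expected error probability of each message tends to zero on $\mathcal D$.

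Fix $a\in\mathcal E$. Let $\imath$ be the information density of $(V,Y_a^N)$, and $\imath^{n'}$ a sum of $n'$ independent copies. Let $P_\mu$ be the output law given message $\mu$, and $P$ the $n'$-fold product of the law of $Y_a^N$. Jensen's inequality and $\ln(1+x)\le x^\lambda/\lambda$, for $0<\lambda\le1$, give
$$\mathbb E\,D(P_\mu\|P)\le\mathbb E\ln\big(1+e^{\imath^{n'}-n'R_0}\big)\le\lambda^{-1}\big(e^{-\lambda R_0}\,\mathbb Ee^{\lambda\imath}\big)^{n'}.$$
By data processing for Rényi divergence, $\mathbb Ee^{\lambda\imath}$ is at most the same moment for $(X^N,Y_a^N)$, which is finite for small $\lambda$. Hence $\lambda^{-1}\ln\mathbb Ee^{\lambda\imath}\to I(V;Y_a^N)$ as $\lambda\to0$. The bound is therefore exponentially small for small $\lambda$.

By Markov's inequality and the law of large numbers, with probability tending to one a given message has vanishing error on $\mathcal D$, exponentially small divergence on $\mathcal E$, and power $1+o(1)$. Some codebook thus has these properties for half of its messages. Keep that half. For any $P_M$, the leakage is at most $\max_\mu D(P_\mu\|P)$. ∎

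**Lemma 2 (Inner code).** Let $T\to Y$ be a memoryless channel for which every $\imath_S=\ln\frac{p(Y|T)}{p(Y|T_S)}$ is integrable. Let the dummy-messages $W_l$ be independent and uniform on $\lceil e^{NR_l}\rceil$ values. For each $i$ and each value of $W_{\mathcal N_i}$, draw an independent i.i.d. word $T_i^N$. If $\mathcal B$ denotes this codebook, then
$$\frac1NI(T^N;Y^N|\mathcal B)\longrightarrow\min_S\big[\rho(S)+I(T;Y|T_S)\big].$$

*Proof.* Averaged over $\mathcal B$, the transmitted $T^N$ is i.i.d. For each $S$,
$$I(T^N;Y^N|\mathcal B)\le H(T_S^N|\mathcal B)+I(T^N;Y^N|T_S^N)\le N\rho(S)+O(1)+NI(T;Y|T_S).$$

For the lower bound, condition on $W=w$, the transmitted words and $Y^N$. For another value $w'$, let $S(w')=\{i:w'_{\mathcal N_i}=w_{\mathcal N_i}\}$. The fraction of values with $S(w')=S$ is at most $e^{-N\rho(S)}$. For each of them, the likelihood of $Y^N$ has conditional mean $p(Y^N|T_S^N)$. Jensen's inequality gives
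$$I(T^N;Y^N|\mathcal B)\ge-\mathbb E\ln\sum_Se^{-N\rho(S)-\imath_S^N}\ge\mathbb E\min_S\big[N\rho(S)+\imath_S^N\big]-m\ln2 .$$
The law of large numbers in $L^1$ completes the proof. ∎

Now take $V=\mathcal B$. Since $I(\mathcal B;Y_c^N)=NI(T;Y_c)-I(T^N;Y_c^N|\mathcal B)$, Lemma 2 gives $\frac1NI(V;Y_c^N)\to\Phi(c)$. Lemma 1 then proves Theorem 1. ∎

## Appendix B: Proof of Theorem 2

The upper bound is rederived in Appendix C. The lower bound rests on the following lemma.

**Lemma 3.** Let $\delta>0$, let $\bar c$ be a positive multiple of $\delta$, and consider the grid of states with coordinates in $\{0,\delta,\dots,\bar c\}$. For each group $G$ and all large $N$, there is a variable $V_G$, jointly distributed with i.i.d. $\mathcal{CN}(0,1)$ inputs, such that $f_G(c)=\frac1NI(V_G;Y_c^N)$ satisfies:

- $f_G(a)\le\delta$ at every grid point $a$ lying below a point of $\mathcal E_G$;
- $f_G(b)\ge d(b,\mathcal E_G)-\Gamma_G-\delta$ at every grid point $b$.

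Here $\Gamma_G=\ln3$ for a pair and $\Gamma_G=0$ for a prefix set.

### A. Reduction to Lemma 3

Replace each $b\in\mathcal D$ by the vector with coordinates $\delta(\lfloor b_j/\delta\rfloor-1)^+$. Every subset of $\mathbb N^L$ has finitely many minimal elements (Dickson's lemma). Let $\mathcal D'$ be the set of minimal rounded vectors. Then $d(\mathcal D',\mathcal E)\ge d(\mathcal D,\mathcal E)-2L\delta$.

Instead of the code output $X$, transmit $\sqrt\theta X+\sqrt\nu Z'$, where $\theta=e^{-\delta/2}$, $0<\nu<1-\theta$, and $Z'$ is fresh standard Gaussian noise. This meets the power constraint for large $n$. It changes a signal-to-noise ratio $s$ into
$$\frac{\theta s}{1+\nu s}\le\min(s,\theta/\nu).$$
Since $\ln(1+\theta s)\ge\ln(1+s)-\delta/2$ and $\mathcal D'$ is finite, we can choose $\nu$ so that every effective decoder state lies above a point of $\mathcal D'$.

Choose $\bar c$ above $\ln(1+\theta/\nu)$ and all coordinates in $\mathcal D'$. Every effective eavesdropper state lies below some $a+\delta\mathbf 1$, where $a$ is a grid point below a point of $\mathcal E$. By degradedness, it suffices to code for these two finite lists.

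Take the groups independent, with $V=(V_G)_G$ and $f=\sum_Gf_G$. Gaussian inputs give $f(c')-f(c)\le|c'|-|c|$ for $c\le c'$. Hence $f(a+\delta\mathbf 1)\le2L\delta$. On $\mathcal D'$ we have $f\ge d(\mathcal D,\mathcal E)-K\ln3-3L\delta$. Lemma 1 achieves every rate below $d(\mathcal D,\mathcal E)-K\ln3-5L\delta$. Let $\delta\to0$.

### B. Prefix sets

Apply Lemma 2 with Gaussian $T_j=X_j$ and $\mathcal N_j=\{1,\dots,j\}$, and take $V_G=\mathcal B$. Then $f_G$ converges to the function $\Phi$ in (1), which vanishes on $\mathcal E_G$.

Given $b$, put $q_l=\max_{0\le i\le l}\sum_{j\le i}(b_j-R_j)$ and $a_l=b_l-(q_l-q_{l-1})$. Then $0\le a\le b$, $a\in\mathcal E_G$ and $|b|-|a|=\Phi(b)$. Thus $\Phi(b)\ge d(b,\mathcal E_G)$, which proves Lemma 3 in this case.

### C. Random HARQ-code for a pair

**The staircase.** Let $\mathcal E_\delta$ be the set of grid points below a point of $\mathcal E_G$. Choose a multiple $\Lambda\ge2\bar c$ of $\delta$ with $2\ln(1+e^{-\Lambda})<\delta$, and put $Q=\Lambda+2\bar c+\delta$. Consider the points of $[-\Lambda,\infty)^2$ that lie below a point of
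$$\mathcal E_\delta\cup\{(-\Lambda,Q),(Q,-\Lambda)\}.$$
Their upper boundary is a path from $(-\Lambda,Q)$ to $(Q,-\Lambda)$, made of down steps and right steps of length $\delta$. Call $|v|=v_1+v_2$ the *height* of a vertex $v$. The maximal height $Q-\Lambda$ is reached only at the two ends.

**The layers.** Match each down step with the first later right step that restores its starting height. Each step belongs to exactly one matched pair, which we call a *layer*. There are $m=(Q+\Lambda)/\delta$ layers.

The down step of layer $i$ covers the ordinates $[y_i,y_i+\delta]$, and its right step covers the abscissas $[x_i,x_i+\delta]$. Each of $x_i$ and $y_i$ runs once through $\{-\Lambda,\dots,Q-\delta\}$.

The *span* of a layer is the part of the path from its down step to its right step, both included. Two spans are nested or share no step, so the layers form a rooted tree. Let $n_i$ be the size of the subtree at $i$. The span of $i$ has $n_i$ steps of each kind.

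Join each layer that has children to one child of largest size. This partitions the layers into *heavy paths* [13]. Let $p(i)$ be the heavy path containing $i$.

**The dummy signal.** Put $\alpha_i=e^{-x_i}(1-e^{-\delta})$ and $\beta_i=e^{-y_i}(1-e^{-\delta})$. Take independent $T_i\sim\mathcal{CN}(0,1)$ and independent phases $\Theta_p$, uniform on the unit circle. Define
$$U=\Big(\sum_i\sqrt{\alpha_i}\,T_i,\ \ \sum_i\sqrt{\beta_i}\,\Theta_{p(i)}T_i\Big).$$
Each layer has its own dummy-message, of rate $\delta$. The phases are drawn afresh at each of the $N$ symbol times.

Let $\tilde Y_c$ be the observation of the two components of $U$ in standard Gaussian noise, at signal-to-noise ratios $e^{c_1}$ and $e^{c_2}$. Apply Lemma 2 to the channel $T\to(\Theta,\tilde Y_c)$, writing $J$ for the complement of $S$. It shows that $\frac1NI(U^N;\tilde Y_c^N|\mathcal B,\Theta^N)$ converges to
$$\psi(c)=\min_J\Big[\delta(m-|J|)+\mathbb E\ln\det\Big(\mathbf I+\sum_{i\in J}\mathbf v_i\mathbf v_i^*\Big)\Big],\qquad \mathbf v_i=\begin{pmatrix}\sqrt{e^{c_1}\alpha_i}\\ \Theta_{p(i)}\sqrt{e^{c_2}\beta_i}\end{pmatrix}.\tag{4}$$

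**The auxiliary variable.** Let the input $X^N$ be i.i.d. $\mathcal{CN}(0,1)$, independent of everything above. Using the masking device of secret-key agreement [14], set
$$V_G=(\mathcal B,\ \Theta^N,\ U^N-X^N).$$
The difference $U^N-X^N$ is an observation of $U^N$ at signal-to-noise ratio one. Given $V_G$, the output of block $j$ is equivalent to a further observation of $U_j^N$ at ratio $s_j$, with independent noise. Together they amount to one observation at ratio $1+s_j=e^{c_j}$.

The chain rule therefore gives $\frac1NI(X^N;Y_c^N|V_G)\to\psi(c)-\psi(0)$. Since $I(X^N;Y_c^N)=N|c|$,
$$f_G(c)\longrightarrow|c|-\psi(c)+\psi(0).\tag{5}$$

### D. Information at the eavesdropper

We prove that
$$\psi(a)\ge|a|+2\Lambda\qquad(a\in\mathcal E_\delta).\tag{6}$$
Define
$$J_1=\{i:x_i+\delta\le a_1\},\qquad J_2=\{i:y_i+\delta\le a_2\}.$$
Choose a vertex $v\ge a$ of the path. The spans of $J_1$ lie before $v$, and those of $J_2$ lie after $v$. Thus $J_1$ and $J_2$ are disjoint, and $\delta|J_1\cup J_2|=|a|+2\Lambda$. No heavy path meets both sets, because the spans on a heavy path are nested.

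Fix $J$ in (4). Deleting the vectors outside $J_1\cup J_2$ can only reduce the determinant. For $i\in J_2$, multiply $\mathbf v_i$ by $\overline\Theta_{p(i)}$, which leaves $\mathbf v_i\mathbf v_i^*$ unchanged. Put $z_p=\overline\Theta_p$ on paths meeting $J_2$, and $z_p=\Theta_p$ on the others. The $z_p$ are independent and uniform on the circle. They appear in the second coordinate for $J_1$ and in the first coordinate for $J_2$.

Let $\mathbf G(z)$ have these vectors as columns, and let $\mu(z)$ list the $2\times2$ minors of $[\mathbf I\ \ \mathbf G(z)]$. By the Cauchy–Binet formula, the determinant equals $\|\mu(z)\|^2$. The function $\langle\mu(z),\mu(0)\rangle$ is a polynomial in $z$. The Cauchy–Schwarz inequality and Jensen's formula, applied in each variable, give
$$\mathbb E\ln\|\mu(z)\|\ge\mathbb E\ln|\langle\mu(z),\mu(0)\rangle|-\ln\|\mu(0)\|\ge\ln\|\mu(0)\| .$$
At $z=0$ the determinant is
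$$\Big(1+e^{a_1}\sum_{i\in J\cap J_1}\alpha_i\Big)\Big(1+e^{a_2}\sum_{i\in J\cap J_2}\beta_i\Big).$$
For any $k$ layers of $J_1$, the sum of their $\alpha_i$ is at least $\int_{a_1-k\delta}^{a_1}e^{-x}dx$. The first factor is therefore at least $e^{\delta|J\cap J_1|}$. Likewise, the second is at least $e^{\delta|J\cap J_2|}$.

The bracket in (4) is thus at least
$$\delta\big(m-|J|+|J\cap(J_1\cup J_2)|\big)\ge\delta|J_1\cup J_2|,$$
which proves (6).

Since $0\in\mathcal E_\delta$, (6) gives $\psi(0)\ge2\Lambda$. Taking all layers in $J$ and using Hadamard's inequality gives $\psi(0)\le2\ln(1+e^\Lambda)$. By (5), for $a\in\mathcal E_\delta$,
$$\lim_N f_G(a)\le2\ln(1+e^{-\Lambda})<\delta .$$

### E. Information at the decoder

Let $b$ be a grid point. We may assume $d(b,\mathcal E_G)>\ln3$, since $f_G\ge0$. Then no vertex lies above $b$. The vertices below $b$ form a subpath from a vertex $v$ with $v_2=b_2$ to a vertex $v'$ with $v'_1=b_1$.

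Let $r$ be the largest height on this subpath, and put $\gamma=|b|-r$. Every vertex either lies below a point of $\mathcal E_G$ or has a coordinate equal to $-\Lambda$. Since $\Lambda\ge|b|\ge d(b,\mathcal E_G)$, both cases give
$$\gamma\ge d(b,\mathcal E_G)>\ln3 .\tag{7}$$

Let $J$ consist of the layers whose down step precedes $v$ and whose right step follows $v'$. For each $w\in\{r,r+\delta,\dots,Q-\Lambda-\delta\}$, consider the last step from height $w+\delta$ to height $w$ before $v$. It is not matched before $v'$, so its layer belongs to $J$. Therefore
$$\delta(m-|J|)\le r+2\Lambda .\tag{8}$$

The spans in $J$ are nested. Number these layers $0,1,\dots$ from the innermost, so that each is a child of the next. Put
$$\omega_i=e^{-i\delta}(1-e^{-\delta}),\qquad\xi_i=e^{b_1+i\delta-x_i},\qquad\zeta_i=e^{b_2+i\delta-y_i},$$
with $\xi_i=\zeta_i=0$ for $i\ge|J|$.

We have $x_0\ge b_1$ and $x_{i+1}\ge x_i+\delta$, and similarly for $y_i$. Hence $\xi$ and $\zeta$ are nonincreasing sequences in $[0,1]$. The weights $\omega_i$ sum to one, and $e^{b_1}\alpha_i=\omega_i\xi_i$, $e^{b_2}\beta_i=\omega_i\zeta_i$.

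Let $0,\dots,k-1$ be the layers of $J$ on the heavy path of layer $0$. Define
$$A=\sum_i\omega_i\xi_i,\qquad B=\sum_i\omega_i\zeta_i,\qquad\kappa=\sum_{i<k}\omega_i\sqrt{\xi_i\zeta_i},\qquad\epsilon=e^{-k\delta}.$$
Then $\kappa\le1-\epsilon$. Distinct heavy paths have independent phases, so
$$\mathbb E\det\Big(\mathbf I+\sum_{i\in J}\mathbf v_i\mathbf v_i^*\Big)\le(1+A)(1+B)-\kappa^2.\tag{9}$$

We next bound the tail $A_1=\sum_{i\ge k}\omega_i\xi_i$. It is zero if $k=|J|$. Otherwise, layer $k-1$ has a sibling of size at least $n_{k-1}$. The span of layer $0$ contains its own right step and all right steps from $v$ to $v'$. The latter have total length $|b|-|v|\ge\gamma$. Hence
$$n_{k-1}\delta\ge\gamma+k\delta .$$

Suppose the sibling's span follows that of layer $k-1$. (If it precedes, exchange $\xi$ and $\zeta$ and use down steps.) Then $x_k\ge x_{k-1}+\delta+n_{k-1}\delta$, so $\xi_k\le e^{-\gamma}\epsilon$. By (7),
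$$A_1\le\epsilon\,\xi_k\le\epsilon^2/3 .$$

Put $A_0=A-A_1$. Chebyshev's sum inequality, for the nonincreasing sequences $\xi_i\mathbf 1_{i<k}$ and $\zeta_i$, gives
$$\kappa\ge\sum_{i<k}\omega_i\xi_i\zeta_i\ge A_0B .$$
Also $(1+A_0)(1+B)\le2+2A_0B$, because $A_0,B\le1$. The right side of (9) is therefore at most
$$2+2\kappa-\kappa^2+2A_1=3-(1-\kappa)^2+2A_1\le3-\epsilon^2+\tfrac23\epsilon^2\le3 .$$

Jensen's inequality, (4) and (8) give $\psi(b)\le r+2\Lambda+\ln3$. Using (5), $\psi(0)\ge2\Lambda$ and (7), we obtain
$$\lim_N f_G(b)\ge\gamma-\ln3\ge d(b,\mathcal E_G)-\ln3 .$$
This proves Lemma 3 and the lower bound of Theorem 2. ∎

## Appendix C: Proof of Theorem 3

### A. Properties of an arbitrary code

For uniform $M$, with $X$ denoting all input blocks, define
$$g(c)=\tfrac1nI(X;Y_c),\qquad h(c)=\tfrac1nI(X;Y_c|M),$$
and put $f(c)=g(c)-h(c)=\frac1nI(M;Y_c)$ and $\ell(c)=|c|-g(c)$.

**Lemma 4.**

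(i) The functions $f,g,h,\ell$ vanish at $0$ and are nondecreasing.

(ii) The increment of $g$, or of $h$, caused by raising some coordinates is nonincreasing in the other coordinates.

(iii) The functions $e^g$ and $e^h$ are concave in each variable $e^{c_j}$.

*Proof.* Realize the outputs of each block as a degraded family, with different blocks independent given $X$. Data processing gives the monotonicity of $f,g,h$.

An increment in (ii) is the conditional mutual information between the affected blocks and their improved outputs. The other outputs are independent of the improved ones given these blocks and their previous outputs. Conditioning on better versions of them can only reduce the increment. This proves (ii).

By (ii), raising $c_j$ to $c_j'$ increases $ng$ by at most $I(X_j^n;Y_{c_j'})-I(X_j^n;Y_{c_j})$. The Gaussian wiretap bound [15] limits this difference to $n(c_j'-c_j)$. Thus $\ell$ is nondecreasing.

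For (iii) we use Costa's theorem [16]: for a random vector $X'$ with finite second moment and independent white Gaussian $Z$, the entropy power $\phi(t)$ of $X'+\sqrt tZ$ is concave in $t$. For $X'\in\mathbb C^n$, the quantity $\exp\big(\frac1nI(X';\sqrt sX'+Z)\big)$ is a constant multiple of $s\phi(1/s)$, so it is concave in $s$. Conditioning on the other outputs, and on $M$ for $h$, produces a geometric mean of positive concave functions. This is concave by Hölder's inequality. The remaining factor in the chain rule does not depend on $s_j$. ∎

Each argument below uses finitely many states. Given an achievable rate $R$, pass to a subsequence on which $g$ and $h$ converge at those states. The inequalities of Lemma 4 persist. By Fano's inequality and weak secrecy, $f=R$ at or above points of $\mathcal D$, and $f=0$ at or below points of $\mathcal E$.

In particular, writing $a\wedge b$ for the coordinatewise minimum,
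$$R=f(b)-f(a\wedge b)\le g(b)-g(a\wedge b)\le|b|-|a\wedge b| .$$
This is the upper bound of Theorem 2.

### B. Channel states

Fix an integer $m\ge1$ and $\Lambda>0$. Put $t_k=(m+2k)\Lambda$, $u_k=(m-k)\Lambda$ and $t^*=(3m+1)\Lambda$. Define
$$\mathcal E_0=\{(t_k+\Lambda,u_k),\ (u_k,t_k+\Lambda):0\le k\le m\}.$$
Let $b^k=(t_k,t_k)$ for $1\le k\le m$, and let $b^{m+1}=(t^*,t^*)$. Their distances $d_k=d(b^k,\mathcal E_0)$ are
$$d_k=t_k-u_k=3k\Lambda\quad(k\le m),\qquad d_{m+1}=t^* .$$
Indeed, for $k\le m$, points of index at least $k$ have a coordinate at most $u_k$. Points of smaller index have coordinate sum at most $t_k+u_k$. The points of index $k$ attain the bound. For $b^{m+1}$, every coordinate sum is at most $t^*$, with equality at $(t^*,0)$.

For a planar point $c$, write $\hat c=(c,\dots,c,0)$ with $K$ copies. Let $\mathcal D$ consist of the vectors $\hat b^k$, $1\le k\le m+1$, with the last coordinate replaced by $K(t^*-d_k)$. Then $d(\mathcal D,\mathcal E)=Kt^*$.

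Suppose $R=Kt^*-\Gamma'$ is achievable. By Lemma 4(i), raising the last coordinate increases $f$ by at most the same amount. Hence
$$f(\hat b^k)\ge Kd_k-\Gamma',\qquad1\le k\le m+1.\tag{10}$$

### C. The total deficit is bounded

The points $\widehat{(t^*,0)}$ and $\widehat{(0,t^*)}$ belong to $\mathcal E$. By (10) and the monotonicity of $h$, the increment of $g$ from either of them to $\hat b^{m+1}$ is at least $Kt^*-\Gamma'$. By Lemma 4(ii), the increment from $0$ to either of them is at least as large. Therefore $g(\hat b^{m+1})\ge2(Kt^*-\Gamma')$, that is,
$$\ell(\hat b^{m+1})\le2\Gamma'.\tag{11}$$

### D. Each scale costs $\ln 3$

Fix $1\le k\le m$. The three points
$$p^0=(t_k-\Lambda,u_{k-1}),\qquad p^1=(t_k+\Lambda,u_k),\qquad p^2=(u_k,t_k+\Lambda)$$
belong to $\mathcal E_0$ and lie below $b^{k+1}$. Their coordinate sums are $|p^0|=t_k+u_k$ and $|p^1|=|p^2|=t_k+u_k+\Lambda$.

Let $\theta=1/(1+e^\Lambda)$, so that $\theta e^\Lambda+(1-\theta)e^{-\Lambda}=1$. Regard $F=e^h$ as a function of one pair of coordinates, the others being fixed. Lemma 4(iii), used once in each coordinate, and monotonicity give
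$$\begin{aligned}F(t_k,t_k)&\ge\theta F(t_k+\Lambda,t_k)+(1-\theta)\big[\theta F(t_k-\Lambda,t_k+\Lambda)+(1-\theta)F(t_k-\Lambda,t_k-\Lambda)\big]\\&\ge w_0F(p^0)+w_1F(p^1)+w_2F(p^2),\end{aligned}$$
where $(w_0,w_1,w_2)=\big((1-\theta)^2,\ \theta,\ \theta(1-\theta)\big)$. Since $\theta e^\Lambda=1-\theta$,
$$\sum_iw_ie^{|p^i|}\ge3(1-\theta)^2e^{t_k+u_k}.$$

Apply the inequality for $F$ to the $K$ pairs in turn. Each of the resulting $3^K$ states $a$ belongs to $\mathcal E$ and lies below $\hat b^{k+1}$. Thus $h(a)=g(a)\ge|a|-\ell(\hat b^{k+1})$. Since $\ln(1-\theta)\ge-e^{-\Lambda}$,
$$h(\hat b^k)\ge K\big(t_k+u_k+\ln3-2e^{-\Lambda}\big)-\ell(\hat b^{k+1}).$$
Combining this with $g(\hat b^k)=2Kt_k-\ell(\hat b^k)$ and (10) gives
$$\Gamma'\ge K(\ln3-2e^{-\Lambda})-\big[\ell(\hat b^{k+1})-\ell(\hat b^k)\big].$$
Average over $k=1,\dots,m$ and use (11):
$$\Gamma'\,(1+2/m)\ge K(\ln3-2e^{-\Lambda}).$$
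Taking $m$ and $\Lambda$ large proves the theorem. ∎

## Appendix D: Proofs of Theorem 4 and Proposition 5

States are written in units of $\Delta$, and $R$ is any achievable rate.

*Proof of Theorem 4.* We adapt Csirmaz's independent-sequence argument [10]. It suffices to treat $L=3$, since further coordinates can be set to zero.

List the $m=(k+1)^2$ points of $\{0,\dots,k\}^2$ as $p_1,\dots,p_m$, in nonincreasing order of coordinate sum. Then $p_1=(k,k)$. Take
$$\mathcal D=\{(p_i,i):1\le i\le m\},\qquad\mathcal E=\{(p_i,i-1):1\le i\le m\}.$$
If $j\le i$, then $(p_i,i)$ exceeds $(p_j,j-1)$ in the third coordinate. If $j>i$, it does so in one of the first two. The pair $j=i$ is at distance exactly $\Delta$, so $d(\mathcal D,\mathcal E)=\Delta$.

For $i\ge2$, Lemma 4(ii) gives
$$\begin{aligned}g(0,i)-g(0,i-1)&\ge g(p_i,i)-g(p_i,i-1)\\&=R+h(p_i,i)-h(p_i,i-1)\\&\ge R+h(p_1,i)-h(p_1,i-1)\\&=R+g(p_1,i)-g(p_1,i-1).\end{aligned}$$
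The last equality holds because both states lie above $(p_1,1)\in\mathcal D$. Summing over $i$ gives
$$(m-1)R\le\big[g(p_1,1)-g(0,1)\big]-\big[g(p_1,m)-g(0,m)\big]\le2k\Delta .$$
Finally, $m-1=k(k+2)$. ∎

*Proof of Proposition 5.* We have $f(0,2)=f(2,1)=0$ and $f(1,2)=f(3,1)=R$. Lemma 4(i) gives
$$h(1,2)-h(0,2)\le\Delta-R,\qquad g(3,1)-g(2,1)\ge R .$$
By Lemma 4(iii), $g$ and $h$ are concave in $e^{c_1}$. Therefore
$$h(2,2)-h(0,2)\le(e^\Delta+1)(\Delta-R),\qquad g(2,1)-g(0,1)\ge(e^{-\Delta}+e^{-2\Delta})R .$$
Moreover, $g(2,1)=h(2,1)\le h(2,2)$ and $h(0,2)=g(0,2)\le g(0,1)+\Delta$. Combining these inequalities yields
$$(e^{-\Delta}+e^{-2\Delta})R\le(e^\Delta+1)(\Delta-R)+\Delta ,$$
which is the claim. ∎

## References

[1] M. Le Treust, L. Szczecinski, and F. Labeau, "Rate adaptation for secure HARQ protocols," arXiv:1611.09143, 2016.

[2] X. Tang, R. Liu, P. Spasojević, and H. V. Poor, "On the throughput of secure hybrid-ARQ protocols for Gaussian block-fading channels," *IEEE Trans. Inf. Theory*, vol. 55, 2009.

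[3] S. Tomasin and N. Laurenti, "Secure HARQ with multiple encoding over block fading channels: Channel set characterization and outage analysis," *IEEE Trans. Inf. Forensics Security*, vol. 9, 2014.

[4] Y. Liang, G. Kramer, H. V. Poor, and S. Shamai, "Compound wiretap channels," *EURASIP J. Wireless Commun. Netw.*, 2009.

[5] I. Bjelaković, H. Boche, and J. Sommerfeld, "Secrecy results for compound wiretap channels," *Probl. Inf. Transm.*, vol. 49, 2013.

[6] A. Khisti, A. Tchamkerten, and G. W. Wornell, "Secure broadcasting over fading channels," *IEEE Trans. Inf. Theory*, vol. 54, 2008.

[7] T. Liu, V. Prabhakaran, and S. Vishwanath, "The secrecy capacity of a class of parallel Gaussian compound wiretap channels," in *Proc. IEEE ISIT*, 2008.

[8] E. Ekrem and S. Ulukus, "Degraded compound multi-receiver wiretap channels," arXiv:0910.3033, 2009.

[9] S. Zou, Y. Liang, L. Lai, and S. Shamai, "An information theoretic approach to secret sharing," arXiv:1404.6474, 2014.

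[10] L. Csirmaz, "The size of a share must be large," *J. Cryptology*, vol. 10, 1997.

[11] M. Hayashi, "Exponential decreasing rate of leaked information in universal random privacy amplification," *IEEE Trans. Inf. Theory*, vol. 57, 2011.

[12] Y. Steinberg, "Resolvability theory for the multiple-access channel," *IEEE Trans. Inf. Theory*, vol. 44, 1998.

[13] D. D. Sleator and R. E. Tarjan, "A data structure for dynamic trees," *J. Comput. Syst. Sci.*, vol. 26, 1983.

[14] U. M. Maurer, "Secret key agreement by public discussion from common information," *IEEE Trans. Inf. Theory*, vol. 39, 1993.

[15] S. Leung-Yan-Cheong and M. Hellman, "The Gaussian wire-tap channel," *IEEE Trans. Inf. Theory*, vol. 24, 1978.

[16] M. H. M. Costa, "A new entropy power inequality," *IEEE Trans. Inf. Theory*, vol. 31, 1985.
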